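\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ph}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\title{Graph-Geodetic Spin Distances Generalizing\\ the Logarithmic Forest Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chebotarev's logarithmic forest distance is the negative logarithm of the correlation between Gaussian vectors placed at the vertices of a graph. We prove that this construction yields a metric for isotropic Lee--Yang spins of every dimension~$N$, and we find all cases of equality in the triangle inequality. Among all isotropic laws with finite moments and no atom at the origin, exactly two kinds give a graph-geodetic distance on every graph: the Gaussian laws and the uniform laws on spheres. The spherical distances have the shortest-path, weighted shortest-path, resistance, and logarithmic forest distances as limits.
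\end{abstract}

\section{Introduction}
\label{s_intro}

A distance $d$ on the vertices of a graph is \emph{graph-geodetic\/} if $d(i,j)+d(j,k)=d(i,k)$ holds exactly when $j$ lies on all paths between $i$ and~$k$. (By a distance we always mean a metric.) Chebotarev \cite[Theorems~1 and~2]{Che11} proved that if $L$ is the Laplacian matrix of a connected weighted multigraph and $Q=(q_{ij})=(I+L)^{-1}$, then
\begin{equation}
\label{e_forest}
d(i,j)=\gamma\ln\frac{\sqrt{q_{ii}\,q_{jj}}}{q_{ij}},\qquad\gamma>0,
\end{equation}
is a graph-geodetic distance. Under rescaling of the edge weights, these \emph{logarithmic forest distances\/} interpolate between the shortest-path distance and the resistance distance~\cite{KleinRandic93}. The theorem was later carried over to the matrices of walk weights, connection reliabilities, and sufficiently small path weights \cite{CheBottle,CheWalk}; see \cite{CheSurvey} for a survey and \cite{Kivimaki} for the related free energy distance.

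The matrix $Q$ is the covariance matrix of standard Gaussian variables that attract each other along the edges. This raises the question of what may replace the Gaussian law. The basic alternative is the uniform law on a sphere in $\R^N$, which gives the $O(N)$ model of statistical mechanics. For this model with $N\le4$, the triangle inequality follows from the correlation inequalities of Griffiths~\cite{Griffiths67}, Ginibre~\cite{Ginibre70}, Dunlop~\cite{Dunlop76}, and Kunz, Pfister, and Vuillermot~\cite{KPV76}. The proofs for $N=3,4$ split a spin into two parts of dimension at most two, and recent work \cite{GarbanM26} is subject to the same restriction. Inequalities of Griffiths type for all $N$ are announced in the preprint~\cite{Lees22}; to our knowledge it has not been published, and we do not use it.

In this paper, the triangle inequality is proved for every $N$ and for a class of laws that contains the Gaussian, spherical, and quartic ones, with different laws allowed at different vertices (Theorem~\ref{th_dist}). We determine all cases of equality (Theorem~\ref{th_equal}). Chebotarev's two theorems form the case where all laws are Gaussian. We also prove a converse: up to the possibility of an atom at the origin, the Gaussian and spherical laws are the \emph{only\/} isotropic laws with finite moments whose distances are always graph-geodetic (Theorem~\ref{th_class}).

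The main tool is the Lee--Yang theorem for vector spins. It was proved for $N\le3$ in \cite{LeeYang52,DunlopNewman75,LiebSokal81}, for paths and even $N$ in~\cite{Kozitsky26}, and recently for all graphs and all $N$ in \cite{LYa,LYb}. The idea of deriving correlation inequalities from the location of zeros is found in the work of Newman~\cite{Newman75} and Dunlop~\cite{Dunlop79}. Our inequality \eqref{e_chitau} is a Lorentz-cone form of the Rayleigh inequality for stable polynomials~\cite{Branden07}.

\smallskip
Let us fix the notation. Throughout, $G$ is a connected loopless multigraph with vertex set $V=\{1,\ldots,n\}$, $n>1$, and positive edge weights $w_\epsilon$. The total weight of the edges joining $a$ and $b$ is $w_{ab}$, and $L=(\ell_{ab})$ is the Laplacian matrix. Deleting its $j$th row and column gives a positive definite matrix $L^{(j)}$. The components of $G-j$ are called the \emph{branches at}~$j$. We write $d^s$ for the shortest-path distance, $d^{ws}$ for the shortest-path distance with edge lengths $1/w_\epsilon$, and $d^r$ for the resistance distance; for $i\ne j$, $d^r(i,j)$ is the diagonal entry of $(L^{(j)})^{-1}$ at~$i$.

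The standard basis of $\R^N$ is $e_1,\ldots,e_N$, and a vector is written as $x=(x^1,x^\perp)$. The product $x\cdot y$ is extended to $\C^N$ bilinearly, and $\ii=\sqrt{-1}$. A \emph{spin law\/} is an $O(N)$-invariant probability measure on $\R^N$ that has finite moments of all orders and is not concentrated at the origin. It is \emph{spherical\/} if it is concentrated on a sphere.

Section~\ref{s_class} introduces the distances, Section~\ref{s_geod} treats the graph-geodetic property, and Section~\ref{s_limits} the limiting cases. Section~\ref{s_LY} supplies a proof of the form of the Lee--Yang theorem that we need.

\section{Logarithmic spin distances}
\label{s_class}

Assign a spin law $\mu_a$ on $\R^N$ to each vertex $a$. Let $\av{\cdot}$ be the expectation with respect to the probability measure on $(\R^N)^V$ proportional to
\begin{equation}
\label{e_measure}
\exp\Bigl(-\frac12\sum_{a<b}w_{ab}\,|\ph_a-\ph_b|^2\Bigr)\prod_{a\in V}\mu_a(d\ph_a).
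\end{equation}
For a scaling factor $\gamma>0$, put
\begin{equation}
\label{e_dist}
s_{ij}=\av{\ph_i\cdot\ph_j},\qquad d(i,j)=\gamma\ln\frac{\sqrt{s_{ii}\,s_{jj}}}{s_{ij}}.
\end{equation}
By Lemma~\ref{l_pos} below, all $s_{ij}$ are positive. If every $\mu_a$ is standard Gaussian, then $s_{ij}=Nq_{ij}$, and \eqref{e_dist} coincides with~\eqref{e_forest}.

\begin{defin}
\label{d_adm}
A spin law $\mu$ is \emph{admissible\/} if it is Gaussian or has the following two properties:
\begin{itemize}
\item[(A1)] $\int e^{A|x|^2}\mu(dx)<\infty$ for every $A>0$;
\item[(A2)] for every $b>0$, all zeros of $\psi(t)=\int e^{tx^1-b|x|^2}\mu(dx)$ are purely imaginary.
\end{itemize}
\end{defin}

Gaussian laws also satisfy (A2). The uniform law on a sphere of radius $\rho$ is admissible, since its $\psi(t)$ is proportional to $t^{1-N/2}I_{N/2-1}(\rho t)$. So are the \emph{quartic\/} laws, with densities proportional to $\exp(-a|x|^2-a'|x|^4)$, $a\in\R$, $a'>0$ \cite{KozitskyMelnik89,Kozitsky26}.

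Under (A2), one has the familiar product representation (cf.~\cite{Newman75})
\begin{equation}
\label{e_prod}
\psi(t)=\psi(0)\,e^{\beta t^2}\prod_l(1+c_lt^2),\qquad\beta\ge0,\quad c_l>0,\quad\sum_lc_l<\infty.
\end{equation}
Indeed, $\psi$ has order at most one as a function of $u=t^2$, so Hadamard's theorem gives $\psi(t)=\psi(0)e^{\beta'u}\prod_l(1+c_lu)e^{-c_lu}$. For real $t$ we have $u^{-1}\ln(\psi(t)/\psi(0))\ge0$, and letting $u\to\infty$ yields $\beta'\ge\sum_lc_l$.

An admissible law has no atom at the origin. Otherwise, for large $b$, $\psi$ would have no imaginary zeros, and \eqref{e_prod} would make $e^{-b|x|^2}\mu(dx)$ either Gaussian or concentrated at the origin.

\begin{thm}
\label{th_dist}
For every $N\ge1,$ every connected weighted multigraph $G,$ and all admissible laws $\mu_1,\ldots,\mu_n$ on $\R^N,$
\begin{equation}
\label{e_trans}
s_{ij}\,s_{jk}\le s_{ik}\,s_{jj},\qquad i,j,k\in V,
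\end{equation}
and the function $d$ defined by \eqref{e_dist} is a distance on~$V$.
\end{thm}

We first split the difference of the two sides of \eqref{e_trans} into two terms. Fix $j$ and let $V'=V\smallsetminus\{j\}$. For $h=(h_a)\in(\C^N)^{V'}$, define
\begin{equation}
\label{e_Z}
Z(h)=\int\exp\Bigl(\sum_{a\in V'}h_a\cdot\ph_a-\frac12\sum_{a,b\in V'}\ell_{ab}\,\ph_a\cdot\ph_b\Bigr)\prod_{a\in V'}\mu_a(d\ph_a).
\end{equation}
This function is entire, since $L^{(j)}$ is positive definite. For $h_a=w_{aj}x$ with $x\in\R^N$, the measure under the integral sign is proportional to the conditional law given $\ph_j=x$. Denote the corresponding expectation by $\av{\cdot}_x$. Under this law, the spins in different branches at $j$ are independent.

Let $x=re$, where $r\ge0$ and $|e|=1$, and let $i,k\in V'$ (possibly $i=k$). By orthogonal invariance, $\av{\ph_i}_x=m_i(r)\,e$, and the conditional cross-covariance matrix of $\ph_i$ and $\ph_k$ is
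$$
\chi_{ik}(r)\,ee^{\mathsf T}+\tau_{ik}(r)\,(I-ee^{\mathsf T}),
$$
where $m_i$, $\chi_{ik}$, and $\tau_{ik}$ do not depend on $e$ and $m_i(0)=0$. For $N=1$ the second term is absent. Put
$$
c_{ik}(r)=\chi_{ik}(r)+(N-1)\,\tau_{ik}(r),\qquad g_i(r)=m_i(r)/r.
$$
Let $R=|\ph_j|$, and let $\E_*$ and $\Cov_*$ refer to the law of $R$ reweighted by $R^2/s_{jj}$.

\begin{prop}
\label{p_split}
For arbitrary spin laws and $i,k\ne j,$
\begin{equation}
\label{e_split}
s_{ik}\,s_{jj}-s_{ij}\,s_{jk}=s_{jj}\,\av{c_{ik}(R)}+s_{jj}^2\,\Cov_*\bigl(g_i(R),g_k(R)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Conditioning on $\ph_j$ gives $s_{ij}=\av{R\,m_i(R)}=s_{jj}\E_*g_i$, similarly $s_{jk}=s_{jj}\E_*g_k$, and
$s_{ik}=\av{c_{ik}(R)+m_i(R)\,m_k(R)}=\av{c_{ik}(R)}+s_{jj}\E_*(g_ig_k)$.
\end{proof}

We will show that for admissible laws both terms in \eqref{e_split} are nonnegative. The first lemma is a standard form of Griffiths' first inequality.

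\begin{lemma}
\label{l_pos}
For arbitrary spin laws$,$ all $s_{ik}$ are positive. If $i,k\ne j$ and $e'$ is a unit vector orthogonal to $x,$ then $\av{(e'\cdot\ph_i)(e'\cdot\ph_k)}_x$ is positive when $i$ and $k$ lie in the same branch at $j$ and is zero otherwise.
\end{lemma}

\begin{proof}
Let signs $\sigma_a=\pm1$ have a joint law proportional to $\exp(\sum_{a<b}J_{ab}\sigma_a\sigma_b)$, where $J_{ab}\ge0$. Expanding the exponential shows that
\begin{equation}
\label{e_ising}
\begin{gathered}
\E\,\sigma_i\sigma_k>0\ \text{ if $i$ and $k$ are joined by a path with all $J_{ab}>0$,}\\
\E\,\sigma_i\sigma_k=0\ \text{ otherwise.}
\end{gathered}
\end{equation}
Under $\av{\cdot}_x$, condition on all $|e'\cdot\ph_a|$ and on the components of the spins orthogonal to~$e'$. The signs of the $e'\cdot\ph_a$ then have the above law with $J_{ab}=w_{ab}|e'\cdot\ph_a|\,|e'\cdot\ph_b|$. With positive probability, all $e'\cdot\ph_a$ are nonzero. This proves the second assertion. The same argument applied to \eqref{e_measure} proves the first.
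\end{proof}

Next, we state the Lee--Yang theorem in the required form. Let
$$
\Omega=\bigl\{h\in(\C^N)^{V'}:\ \re h_a^1>|\im h_a^\perp|\ \text{ for all }a\in V'\bigr\}.
$$
Call $u\in(\C^N)^{V'}$ a \emph{forward direction\/} if $u_a=(p_a,\ii y_a)$ with $y_a\in\R^{N-1}$ and $p_a\ge|y_a|$ for all~$a$.

\begin{prop}[cf.\ \cite{LYa,LYb}]
\label{p_LY}
If the laws $\mu_a$ are admissible$,$ then $Z\ne0$ on $\Omega,$ and $\re(\partial_uZ/Z)\ge0$ on $\Omega$ for every forward direction~$u$.
\end{prop}

The proof is given in Section~\ref{s_LY}. By continuity, the last inequality also holds at the points of the closure $\overline\Omega$ where $Z\ne0$.

\begin{lemma}
\label{l_cov}
Let the laws be admissible$,$ $i,k\ne j,$ and $r\ge0$. If $N\ge2,$ then
\begin{equation}
\label{e_chitau}
|\chi_{ik}(r)|\le\tau_{ik}(r).
\end{equation}
For every $N\ge1,$ $c_{ik}(r)$ is positive when $i$ and $k$ lie in the same branch at $j$ and is zero otherwise. For $N\le2,$ the latter assertion holds for arbitrary spin laws.
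\end{lemma}

\begin{proof}
Let $N\ge2$. Condition on $\ph_j=re_2$, so that $h_a=w_{aj}re_2$. This point $h$ lies on the boundary of $\Omega$, and $Z(h)>0$. Let $u$ equal $e_1+\ii e_2$ at $i$ and zero elsewhere, and let $v_\pm$ equal $e_1\pm\ii e_2$ at $k$ and zero elsewhere. These are forward directions. The functions
$$
F_\pm(t)=\frac{\partial_uZ}{Z}\,(h+tv_\pm)
$$
are analytic near $t=0$. For small $t>0$ we have $h+tv_\pm\in\overline\Omega$, so $\re F_\pm(t)\ge0$. On the other hand, $F_\pm(0)=\ii\,m_i(r)$ is purely imaginary. Hence $\re F'_\pm(0)\ge0$. But $F'_\pm(0)$ is the conditional bilinear covariance of $(e_1+\ii e_2)\cdot\ph_i$ and $(e_1\pm\ii e_2)\cdot\ph_k$, which equals $\tau_{ik}(r)\mp\chi_{ik}(r)$. This proves~\eqref{e_chitau}.

If $i$ and $k$ lie in different branches, then $c_{ik}=0$ by independence. Let them lie in the same branch. For $N\ge3$, \eqref{e_chitau} and Lemma~\ref{l_pos} give $c_{ik}\ge(N-2)\tau_{ik}>0$.

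For $N\le2$ we use the classical method of duplicate variables~\cite{Ginibre70}. If $\ph$ and $\tilde\ph$ are independent samples of the conditional law given $\ph_j=re_1$, then
$$
2\chi_{ik}=\E\,(\ph_i^1-\tilde\ph_i^1)(\ph_k^1-\tilde\ph_k^1).
$$

Let $N=1$. Given the unordered pairs $\{\ph_a,\tilde\ph_a\}$, the signs of $\ph_a-\tilde\ph_a$ obey \eqref{e_ising} with $J_{ab}=\frac12w_{ab}|\ph_a-\tilde\ph_a|\,|\ph_b-\tilde\ph_b|$. All these differences are nonzero with positive probability, so $c_{ik}=\chi_{ik}>0$.

Let $N=2$ and write $\ph_a=\rho_a(\cos\theta_a,\sin\theta_a)$. Absorb $e^{-\ell_{aa}\rho_a^2/2}$ into $\mu_a$, expand the rest of the exponential in \eqref{e_Z} for both samples, and repeatedly apply
$$
AB\pm\tilde A\tilde B=\tfrac12(A+\tilde A)(B\pm\tilde B)+\tfrac12(A-\tilde A)(B\mp\tilde B).
$$
This expresses $\chi_{ik}$ as a nonnegative combination of products of two kinds of integrals. The integrals of $(\rho_a+\tilde\rho_a)^p(\rho_a-\tilde\rho_a)^q$ are nonnegative by symmetry. The integrals of $\prod_l(\cos\kappa_l\cdot\theta\pm\cos\kappa_l\cdot\tilde\theta)$ over independent uniform angles, with integer vectors $\kappa_l$ and any choice of signs, are nonnegative by Ginibre's inequality~\cite{Ginibre70}. Thus $\chi_{ik}\ge0$ and $c_{ik}\ge\tau_{ik}>0$.
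\end{proof}

Call a branch \emph{Gaussian\/} if all its vertices carry Gaussian laws.

\begin{lemma}
\label{l_mono}
Let the laws be admissible and $i\ne j$. If the branch at $j$ containing $i$ is Gaussian$,$ then $g_i$ is constant. Otherwise$,$ $g_i$ is strictly decreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Consider the forward direction $u_a=w_{aj}e_1$. For $\re r>0$, adding $\varepsilon e_1$ with $\varepsilon>0$ to every component of $ru$ gives a point of~$\Omega$. Since $Z(ru)>0$ for real $r$, Hurwitz's theorem shows that $Z(ru)\ne0$ for $\re r>0$. Thus, for every $a\in V'$, the function $m_a(r)=(\partial\ln Z/\partial h_a^1)(ru)$ is holomorphic and has nonnegative real part in the right half-plane. It is also analytic at zero. Every branch contains a neighbor of $j$, so Lemma~\ref{l_pos} gives
$$
m'_a(0)=\sum_{b\in V'}w_{bj}\av{\ph_a^1\ph_b^1}_0>0.
$$
Therefore $m_a$ maps the open right half-plane into itself. By the Schwarz--Pick lemma, either $|m'_a(r)|<m_a(r)/r$ for all $r>0$, or $m_a$ is an automorphism of the half-plane. In the first case, $g_a$ is strictly decreasing. In the second, $m_a$ is real on the positive axis and vanishes at zero, so $g_a$ is a positive constant.

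In a Gaussian branch, the conditional means are linear in~$r$. Conversely, suppose that $g_i$ is constant while the branch of $i$ is not Gaussian. If $\mu_a$ is Gaussian with covariance matrix $\lambda_a^{-1}I$, then conditioning on all other spins gives
$$
(\lambda_a+\ell_{aa})\,g_a(r)=w_{aj}+\sum_{b\in V'}w_{ab}\,g_b(r).
$$
All $g_b$ are nonincreasing. So if $g_a$ is constant, then $g_b$ is constant for every neighbor $b\in V'$ of~$a$. Moving from $i$ to a nearest non-Gaussian vertex of its branch, we find a vertex $b$ that satisfies (A1) and has $m_b(r)=cr$ with $c>0$.

Put $X=\sum_aw_{aj}\ph_a^1$. Then $\av{e^{rX}}_0\ge1$ by symmetry, and $\av{e^{2rX}}_0\le C e^{Kr^2}$ for some $C$ and $K$, because $L^{(j)}$ is positive definite. For every $A>0$, the Jensen and Cauchy--Schwarz inequalities give
$$
e^{Ac^2r^2}\le\av{e^{A|\ph_b|^2}}_{re_1}\le\av{e^{2A|\ph_b|^2}}_0^{1/2}\,\av{e^{2rX}}_0^{1/2}\le C_A\,e^{Kr^2/2},
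$$
where $C_A<\infty$ by (A1). Taking $Ac^2>K/2$ and $r\to\infty$, we obtain a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_dist}]
If $j\in\{i,k\}$, then \eqref{e_trans} is an equality. Otherwise, the first term in \eqref{e_split} is nonnegative by Lemma~\ref{l_cov}. For an independent copy $\tilde R$ of $R$,
\begin{equation}
\label{e_cheb}
2\Cov_*(g_i,g_k)=\E_*\bigl(g_i(R)-g_i(\tilde R)\bigr)\bigl(g_k(R)-g_k(\tilde R)\bigr),
\end{equation}
which is nonnegative by Lemma~\ref{l_mono}. This proves \eqref{e_trans}. The triangle inequality follows, since
\begin{equation}
\label{e_defect}
d(i,j)+d(j,k)-d(i,k)=\gamma\ln\frac{s_{ik}\,s_{jj}}{s_{ij}\,s_{jk}}.
\end{equation}
For $k=i\ne j$, the first term in \eqref{e_split} is positive, whence $d(i,j)>0$. Symmetry and $d(i,i)=0$ are clear.
\end{proof}

We call the distances of Theorem~\ref{th_dist} the \emph{logarithmic spin distances}.

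\medskip\noindent
{\bf Remark.}
For every $N$, Theorem~\ref{th_dist} fails if arbitrary spin laws are allowed. On the path $i,j,k$, let $\mu_i$ be spherical, $\mu_j$ Gaussian, and $\mu_k$ a mixture of two different Gaussian laws. The function $g_i$ does not depend on $\mu_k$ and is strictly decreasing by Lemma~\ref{l_mono}. For $\mu_k$ and $b=w_{kj}/2$ we have $\psi(t)=C_1e^{\beta_1t^2}+C_2e^{\beta_2t^2}$ with $\beta_1\ne\beta_2$, so $g_k(r)=\psi'(w_{kj}r)/(r\,\psi(w_{kj}r))$ is strictly increasing. As $c_{ik}=0$, the expression \eqref{e_split} is negative.

\section{Which spin distances are graph-geodetic}
\label{s_geod}

The decomposition \eqref{e_split} also determines the cases of equality.

\begin{thm}
\label{th_equal}
Let the laws be admissible and $i,k\ne j$. Then $d(i,j)+d(j,k)=d(i,k)$ if and only if both of the following conditions hold\/$:$
\begin{itemize}
\item[{\rm(i)}] $i$ and $k$ lie in different branches at~$j;$
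\item[{\rm(ii)}] $\mu_j$ is spherical$,$ or at least one of these two branches is Gaussian.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{e_defect}, equality holds exactly when both nonnegative terms in \eqref{e_split} vanish. By Lemma~\ref{l_cov}, the first vanishes exactly under~(i). By \eqref{e_cheb} and Lemma~\ref{l_mono}, the second vanishes exactly when the branch of $i$ or of $k$ is Gaussian or the reweighted law of $R$ is concentrated at one point. The law of $\ph_j$ has a positive density with respect to $\mu_j$, and $\mu_j(\{0\})=0$. So the last possibility means that $\mu_j$ is spherical.
\end{proof}

\begin{corol}
\label{c_geod}
A logarithmic spin distance is graph-geodetic if and only if every cut vertex with a nonspherical law has at most one non-Gaussian branch. In particular$,$ for every $N\ge1$ it is graph-geodetic in each of the following cases\/$:$ all laws are Gaussian\/$;$ all cut vertices carry spherical laws\/$;$ $G$ has no cut vertices.
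\end{corol}

For unit spins, the gap in \eqref{e_trans} can be located within a factor that tends to one as $N$ grows, uniformly over all graphs and weights.

\begin{corol}
\label{c_quant}
Let $N\ge2,$ let the laws be admissible$,$ and let $\mu_j$ be uniform on the unit sphere. For $i,k\ne j,$ put $\delta=\av{\ph_i\cdot\ph_k-(\ph_i\cdot\ph_j)(\ph_j\cdot\ph_k)}$. Then $\delta\ge0$ and
$$
\frac{N-2}{N-1}\,\delta\le s_{ik}-s_{ij}\,s_{jk}\le\frac{N}{N-1}\,\delta.
$$
\end{corol}

\begin{proof}
Here $\delta=(N-1)\tau_{ik}(1)$, and the middle expression equals $c_{ik}(1)$ by \eqref{e_split}. Apply~\eqref{e_chitau}.
\end{proof}

We turn to the converse. Note that the next theorem does not assume admissibility.

\begin{thm}
\label{th_class}
Let $N\ge1,$ and let $\mu$ be any spin law on $\R^N$ with $\mu(\{0\})=0$. Define $d$ by \eqref{e_dist} with $\mu_a=\mu$ for all~$a$. The following statements are equivalent\/$:$
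\begin{itemize}
\item[{\rm(a)}] $d$ is a graph-geodetic distance for every connected weighted multigraph\/$;$
\item[{\rm(b)}] $d(1,2)+d(2,3)=d(1,3)$ on the path $1,2,3$ with both edge weights equal to $w,$ for every $w>0;$
\item[{\rm(c)}] $\mu$ is Gaussian or spherical.
\end{itemize}
\end{thm}

\begin{proof}
Corollary~\ref{c_geod} shows that (c) implies (a), and (a) obviously implies (b). Assume (b), and suppose that $\mu$ is neither Gaussian nor spherical. Then the support of the law of $|x|$ contains two distinct positive numbers $r_1$ and~$r_2$. Apply Proposition~\ref{p_split} with $j=2$. Since $c_{13}=0$ and $g_1=g_3$, the variance of $g_1(R)$ under $\E_*$ is zero. By continuity of $g_1$,
\begin{equation}
\label{e_gg}
g_1(r_1)=g_1(r_2)\quad\text{for every }w>0.
\end{equation}

Consider the formal power series in $w$ and $h\in\R^N$
$$
U(w,h)=\ln\int e^{h\cdot x-w|x|^2/2}\mu(dx)=\sum_{p\ge0}u_p(w)\,|h|^{2p}.
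$$
It satisfies $\partial_wU=-\frac12(\Delta_hU+|\nabla_hU|^2)$, that is,
\begin{equation}
\label{e_rec}
u'_p=-(p+1)(2p+N)\,u_{p+1}-2\sum_{q=1}^{p}q\,(p+1-q)\,u_q\,u_{p+1-q}.
\end{equation}
A Gaussian law is determined by its moments, so there is a least $l\ge2$ with $u_l(0)\ne0$. We claim that for $0\le t\le l-2$,
$$
u_p^{(t)}(0)=0\ \text{ for }2\le p<l-t,\qquad u_{l-t}^{(t)}(0)\ne0.
$$
For $t=0$ this is the choice of~$l$. Suppose that it holds up to $t$, and let $2\le p\le l-t-1$. Each product in \eqref{e_rec} has a factor with index between $2$ and $p$, and the derivatives of that factor of orders $0,\ldots,t$ vanish at zero. Hence $u_p^{(t+1)}(0)=-(p+1)(2p+N)\,u_{p+1}^{(t)}(0)$, which proves the claim. Thus, for $2\le p\le l$, the lowest term of $u_p(w)$ has degree exactly $l-p$.

On our path,
$$
g_1(r)=\frac{\int x^1e^{w(rx^1-|x|^2/2)}\mu(dx)}{r\int e^{w(rx^1-|x|^2/2)}\mu(dx)}.
$$
The exponent is at most $wr^2/2$, and all moments of $\mu$ are finite. So $g_1(r)$ is an infinitely differentiable function of $w\in[0,\infty)$, and the Taylor series of $g_1(r_1)-g_1(r_2)$ at $w=0$ is
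$$
\sum_{p\ge2}2p\,\bigl(r_1^{2p-2}-r_2^{2p-2}\bigr)\,w^{2p-1}u_p(w).
$$
The summand with $p=2$ starts in degree exactly $l+1$. Those with $3\le p\le l$ start in degree $l+p-1$, and those with $p>l$ in degree at least $2l+1$. The series is therefore nonzero, contrary to~\eqref{e_gg}.
\end{proof}

\section{The classical distances and the forest distances as limits of spherical distances}
\label{s_limits}

The second family singled out by Theorem~\ref{th_class} interpolates between the classical distances, as the first does. We use the edge weight transformations of~\cite{Che11}.

\begin{prop}
\label{p_limits}
Let $N\ge2$ and let all $\mu_a$ be uniform on the unit sphere. Let $d_\alpha$ be the logarithmic spin distance with edge weights $w_\epsilon(\alpha)$ and scaling factor $\gamma(\alpha)$.
\begin{itemize}
\item[{\rm(a)}] If $w_\epsilon(\alpha)=\alpha w_\epsilon$ and $\gamma(\alpha)=1/\ln\bigl(1+\frac{N-1}{2\alpha}\bigr),$ then $d_\alpha\to d^s$ as $\alpha\to0^+$.
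\item[{\rm(b)}] If $w_\epsilon(\alpha)=\alpha w_\epsilon\,e^{-1/(\alpha w_\epsilon)}$ and $\gamma(\alpha)=\frac{\alpha(1+2\alpha)}{1+(N-1)\alpha},$ then $d_\alpha\to d^{ws}$ as $\alpha\to0^+$.
\end{itemize}
In both cases$,$ $d_\alpha\to d^r$ as $\alpha\to\infty$.
\end{prop}

\begin{proof}
Let $i\ne j$ and $W=\sum_\epsilon w_\epsilon(\alpha)$. For a path $\pi$ with $|\pi|$ edges, let $w_\alpha(\pi)$ be the product of their transformed weights. The density in \eqref{e_measure} is proportional to $\prod_{\epsilon=ab}\exp(w_\epsilon(\alpha)\,\ph_a\cdot\ph_b)$, whose integral lies in $[1,e^W]$. Expand this product in the numerator of $s_{ij}$. Each integral of $\ph_i\cdot\ph_j\prod_{\epsilon=ab}(\ph_a\cdot\ph_b)^{n_\epsilon}$ is at most one, and is nonnegative, as an expansion in coordinates shows. It vanishes by symmetry unless the edges with $n_\epsilon>0$ connect $i$ and~$j$. It equals $N^{-|\pi|}$ when $(n_\epsilon)$ is the indicator of a path $\pi$ from $i$ to~$j$. Hence
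$$
e^{-W}\max_\pi N^{-|\pi|}w_\alpha(\pi)\le s_{ij}\le e^W\sum_\pi w_\alpha(\pi),
$$
where $\pi$ runs over these paths. As $\alpha\to0^+$, this gives $-\ln s_{ij}=\min_\pi(-\ln w_\alpha(\pi))+O(1)$. The minimum equals $d^s(i,j)\ln(1/\alpha)+O(1)$ in case~(a) and $d^{ws}(i,j)/\alpha+O(\ln(1/\alpha))$ in case~(b). This proves both limits at zero.

As $\alpha\to\infty$, we have $w_\epsilon(\alpha)/\alpha\to w_\epsilon$ and $\gamma(\alpha)\sim2\alpha/(N-1)$. By invariance, fix $\ph_j=e_1$. The function $\sum_{a<b}w_{ab}|\ph_a-\ph_b|^2$ then has a unique minimum, where all spins equal $e_1$, and this minimum is nondegenerate. By Laplace's method, the $N-1$ coordinates of $(\sqrt\alpha\,\ph_a^\perp)_{a\in V'}$ converge, with all moments, to independent Gaussian vectors with covariance matrix $(L^{(j)})^{-1}$, and
$$
1-s_{ij}=\tfrac12\av{|\ph_i-\ph_j|^2}\sim\frac{N-1}{2\alpha}\,d^r(i,j).
$$
Therefore $-\gamma(\alpha)\ln s_{ij}\to d^r(i,j)$.
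\end{proof}

The forest distances are themselves limits of spherical distances.

\begin{prop}
\label{p_largeN}
Let $\mu_a$ be uniform on the sphere of radius $\sqrt{Nq_{aa}}$ in $\R^N,$ where $Q=(I+L)^{-1}$. As $N\to\infty,$ the distance \eqref{e_dist} converges to the logarithmic forest distance~\eqref{e_forest}.
\end{prop}

\begin{proof}
The matrix $Y=(\ph_a\cdot\ph_b/N)$ ranges over the compact set of positive semidefinite matrices with the same diagonal as~$Q$. For independent spins and $N>n+1$, its entries above the diagonal have a joint density proportional to $(\det Y)^{(N-n-1)/2}$ \cite[Section~5.1]{Muirhead82}. Under \eqref{e_measure}, the density is multiplied by $\exp(-\frac N2\tr LY)$. Since $\tr Y$ is constant, it becomes proportional to
$$
\bigl(\det Y\,e^{-\tr(I+L)Y}\bigr)^{(N-n-1)/2}
$$
times a positive continuous function independent of~$N$. The strictly concave function $\ln\det Y-\tr(I+L)Y$ has its unique maximum at $Y=Q$. So the law of $Y$ concentrates at $Q$, and $s_{ab}/N\to q_{ab}$.
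\end{proof}

\section{The Lee--Yang theorem for admissible laws}
\label{s_LY}

We claim no novelty for the absence of zeros in Proposition~\ref{p_LY}: see \cite{LYa} for spherical laws and \cite{LYb} for radial laws. A proof is included so that the exact form used above can be checked here.

Let $[\xi,\eta]=\xi^1\eta^1-\xi^\perp\cdot\eta^\perp$ and $\Lambda=\{\xi\in\R^N:\xi^1>|\xi^\perp|\}$. For an open convex cone $K\subset\R^m$, a real polynomial $p$ is \emph{$K$-stable\/} if $p(x+\ii y)\ne0$ for all $x\in\R^m$ and $y\in K$. A real homogeneous polynomial $P$ is \emph{hyperbolic\/} in direction $e$ if $P(e)\ne0$ and $s\mapsto P(x+se)$ has only real roots for every real~$x$. It is \emph{strictly hyperbolic\/} if these roots are simple for all $x\notin\R e$. We use two classical facts.
\begin{itemize}
\item If $P$ is hyperbolic in direction $e$, then the component of $\{P\ne0\}$ containing $e$ is a convex cone, and $P$ is hyperbolic in every direction of this cone (G\aa rding~\cite{Garding59}).
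\item Among the homogeneous polynomials of a given degree, those strictly hyperbolic in direction $e$ form an open set, whose closure contains all those hyperbolic in direction~$e$ (Nuij~\cite{Nuij68}).
\end{itemize}

\begin{lemma}
\label{l_heat}
Let $T\colon\R^N\to\R^m$ be a linear map with $T\overline\Lambda\subset\overline K,$ and let
$D=\partial_{Te_1}^2-\sum_{l=2}^N\partial_{Te_l}^2$. If $p$ is $K$-stable$,$ then so is $e^{-tD}p$ for every $t\ge0$.
\end{lemma}

\begin{proof}
We may assume that $\deg p\ge2$. Fix $y\in K$. By Hurwitz's theorem, the top homogeneous part of $p$ is $K$-stable, so it has no zeros in~$K$. Hence the homogenization $P(x,u)=u^{\deg p}p(x/u)$ is hyperbolic in direction $(y,0)$. It suffices to prove the same for $P_t=e^{-tu^2D}P$. Note that $P_t(\cdot,0)=P(\cdot,0)$.

Real-rootedness is preserved under limits, so we may perturb $T$ and~$P$. Adding a small positive multiple of $y$ to $Te_1$, we ensure that $T(\overline\Lambda\smallsetminus\{0\})\subset K$. Let $B\subset K$ be the convex hull of $y$ and $\{T\xi:\xi\in\overline\Lambda,\ \xi^1=1\}$; it is compact. By Nuij's theorem, we may replace $P$ by a strictly hyperbolic polynomial with no zeros in $B\times\{0\}$. We show that all $P_t$ are then strictly hyperbolic.

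Otherwise, by openness, there is a first time $t_0>0$ at which this fails. The polynomial $P_{t_0}$ is hyperbolic and has a multiple root on a line parallel to $(y,0)$ and not passing through the origin. This line is not in the hyperplane $u=0$, where $P_{t_0}=P$. Put $p_t=P_t(\cdot,1)$. By homogeneity, there is $x\in\R^m$ such that $s\mapsto p_{t_0}(x+sy)$ has a multiple root at $s=0$.

By G\aa rding's theorem, $p_{t_0}$ is $K'$-stable for an open convex cone $K'\supset B$. Let $q$ be the lowest nonzero homogeneous part of $p_{t_0}(x+\cdot)$, and let $\kappa$ be its degree. By Hurwitz's theorem, $q$ is $K'$-stable and thus has no zeros in~$K'$. In particular, $q(y)\ne0$, so $\kappa$ is the multiplicity of the above root and $\kappa\ge2$. Normalize $P$ so that $q(y)=1$.

For real $v$, write $q(sy+v)=\prod_{l=1}^\kappa(s+\lambda_l(v))$. The $\lambda_l(v)$ are real, and they are positive for $v\in K'$. We have
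$$
\partial_v^2q(y)=f(v)^2-A(v),\qquad f(v)=\sum_l\lambda_l(v),\quad A(v)=\sum_l\lambda_l(v)^2\ge0,
$$
where $f(v)=\partial_vq(y)$ is linear. Since $\kappa\ge2$, $f^2-A$ is positive on~$K'$. The linear form $f\circ T$ is positive on $\overline\Lambda\smallsetminus\{0\}$, so it equals $[\xi_0,\cdot\,]$ for some $\xi_0\in\Lambda$. Choose a basis $e'_1,\ldots,e'_N$, orthonormal for $[\cdot,\cdot]$, in which $e'_1$ is a positive multiple of~$\xi_0$. The operator $D$ has the same expression in this basis, and $f(Te'_l)=0$ for $l\ge2$. Therefore
$$
Dq(y)=(f^2-A)(Te'_1)+\sum_{l=2}^NA(Te'_l)>0.
$$
On the other hand, as $\varepsilon\to0^+$,
$$
\varepsilon^{-\kappa}\,p_{t_0-\varepsilon^2}(x+\varepsilon sy)\longrightarrow(e^Dq)(sy)=s^\kappa+Dq(y)\,s^{\kappa-2}+\cdots.
$$
The polynomials on the left have only real roots, and hence so does the limit. But the sum of the squares of its roots is $-2Dq(y)<0$, a contradiction.
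\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_LY}]
For $a\in V'$, let $\psi_a$ be the function in (A2) for the law $\mu_a$ and the parameter $b_a=\frac12w_{aj}+\sum_{c\in V'}w_{ac}>0$. By isotropy,
$$
F(h):=\prod_{a\in V'}\int e^{h_a\cdot x-b_a|x|^2}\mu_a(dx)=\prod_{a\in V'}\psi_a\bigl(\sqrt{h_a\cdot h_a}\bigr).
$$
Take independent standard Gaussian vectors $\eta_{ab}=\eta_{ba}$ in $\R^N$, one for each pair in $V'$, and put $\zeta_a=\sum_b\sqrt{w_{ab}}\,\eta_{ab}$. The identity $-\frac12|x-y|^2=\frac12|x+y|^2-|x|^2-|y|^2$ gives $Z(h)=\E F(h+\zeta)$.

In the representation \eqref{e_prod} of each $\psi_a$, replace $e^{\beta t^2}$ by $(1+\beta t^2/M)^M$ and keep the first $M$ factors of the product. This yields polynomials $F_M\to F$, each of which is a positive multiple of a product of factors $1+c\,h_a\cdot h_a$ with $c\ge0$. Put
$$
Z_M(h)=\E F_M(h+\zeta)=\prod_{a<b}\exp\Bigl(\frac{w_{ab}}2\sum_{l=1}^N\bigl(\partial_{h_a^l}+\partial_{h_b^l}\bigr)^2\Bigr)F_M(h).
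$$
If all $h_a$ have Hermitian norm at most $\rho$, then
$$
|F_M(h+\zeta)|\le\prod_a\psi_a(|\zeta_a|+\rho)\le\sum_vF(\zeta+v),
$$
where each $v_a$ runs over the vectors $\pm\rho\sqrt N e_l$. Indeed, one of these vectors satisfies $|\zeta_a+v_a|\ge|\zeta_a|+\rho$. The right-hand side has the finite expectation $\sum_vZ(v)$. So $Z_M\to Z$ locally uniformly.

Substitute $h_a=(-\ii z_a^1,z_a^\perp)$. Then $\Omega$ becomes $\{z:\im z\in K\}$ with $K=\Lambda^{V'}$, and the factors of $F_M$ become the real polynomials $1-c\,[z_a,z_a]$. They are $K$-stable: if $z_a=x+\ii y$ with $y\in\Lambda$ and $[z_a,z_a]$ is real, then $[x,y]=0$, so $[x,x]\le0$ and $[z_a,z_a]=[x,x]-[y,y]<0$. Each exponential operator above takes the form $e^{-tD}$ of Lemma~\ref{l_heat}, where $T\xi$ equals $\xi$ at $a$ and $b$ and zero elsewhere. Hence $Z_M\ne0$ on~$\Omega$. Since $Z$ is positive at real points, Hurwitz's theorem gives $Z\ne0$ on~$\Omega$.

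Finally, let $h\in\Omega$ and let $u$ be a forward direction. Then $h+tu\in\Omega$ whenever $\re t\ge0$. So all roots $t_l$ of the polynomial $t\mapsto Z_M(h+tu)$ have negative real parts, and $(\partial_uZ_M/Z_M)(h)=-\sum_l1/t_l$ has nonnegative real part. It remains to let $M\to\infty$.
\end{proof}

\section{Concluding remarks}
\label{s_conc}

The logarithmic forest distances are the Gaussian members of a larger class of metrics (Theorem~\ref{th_dist}). They share the graph-geodetic property with the spherical distances of every dimension (Theorem~\ref{th_equal}), and no other spin law without an atom at the origin has this property on all graphs (Theorem~\ref{th_class}). We add three comments.

\subsubsection*{On the influence of other branches}

A logarithmic forest distance between two vertices generally changes when a new branch is attached to the graph at a single vertex. A spherical distance does not. Indeed, integrating out the branch produces an orthogonally invariant function of the spin at the point of attachment, and such a function is constant on a sphere. In this respect, the spherical distances behave like the shortest-path and resistance distances for all values of the weights.

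\subsubsection*{On the correlation length}

Consider the $O(N)$ model with unit spins and equal edge weights on discrete tori of growing size. Let $s(x)$, $x\in\mathbb Z^m$, be any subsequential limit of its two-point functions. By Theorem~\ref{th_dist}, $s(x+y)\ge s(x)\,s(y)$ for every~$N$. So whenever $s(x)>0$, Fekete's lemma shows that the inverse correlation length $\nu(x)=-\lim_{l\to\infty}l^{-1}\ln s(lx)$ exists and that $s(x)\le e^{-\nu(x)}$.

\subsubsection*{On what is not settled here}

If an atom at the origin is allowed, then the proof of Theorem~\ref{th_class} leaves just one more candidate: a mixture of this atom with a spherical law. For such a law, the second term in \eqref{e_split} vanishes. Thus for $N\le2$ it does give a graph-geodetic distance, by Lemma~\ref{l_cov}. For $N\ge3$ our argument does not apply, since the law is not admissible. We also do not prove that the spherical distances decrease when an edge weight increases. That statement is the second Griffiths inequality for the products $\ph_a\cdot\ph_b$ (see~\cite{Abdesselam}), and the results above do not depend on it.

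\begin{thebibliography}{99}

\bibitem{Abdesselam}
A.~Abdesselam, Non-Abelian correlation inequalities and stable determinantal polynomials, arXiv:2207.07603.

\bibitem{Branden07}
P.~Br\"and\'en, Polynomials with the half-plane property and matroid theory, Adv. Math. 216 (2007) 302--320.

\bibitem{Che11}
P.~Chebotarev, A class of graph-geodetic distances generalizing the shortest-path and the resistance distances, Discrete Appl. Math. 159 (2011) 295--302; arXiv:0810.2717.

\bibitem{CheBottle}
P.~Chebotarev, The graph bottleneck identity, Adv. in Appl. Math. 47 (2011) 403--413.

\bibitem{CheWalk}
P.~Chebotarev, The walk distances in graphs, Discrete Appl. Math. 160 (2012) 1484--1500.

\bibitem{CheSurvey}
P.~Chebotarev, Studying new classes of graph metrics, arXiv:1305.7514.

\bibitem{Dunlop76}
F.~Dunlop, Correlation inequalities for multicomponent rotators, Comm. Math. Phys. 49 (1976) 247--256.

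\bibitem{Dunlop79}
F.~Dunlop, Zeros of the partition function and Gaussian inequalities for the plane rotator model, J. Stat. Phys. 21 (1979) 561--572.

\bibitem{DunlopNewman75}
F.~Dunlop, C.M.~Newman, Multicomponent field theories and classical rotators, Comm. Math. Phys. 44 (1975) 223--235.

\bibitem{GarbanM26}
C.~Garban, N.~de Montgolfier, Small perturbations of the $2d$ classical Heisenberg model, arXiv:2610.16824.

\bibitem{Garding59}
L.~G\aa rding, An inequality for hyperbolic polynomials, J. Math. Mech. 8 (1959) 957--965.

\bibitem{Ginibre70}
J.~Ginibre, General formulation of Griffiths' inequalities, Comm. Math. Phys. 16 (1970) 310--328.

\bibitem{Griffiths67}
R.B.~Griffiths, Correlations in Ising ferromagnets.~I, J. Math. Phys. 8 (1967) 478--483.

\bibitem{Kivimaki}
I.~Kivim\"aki, M.~Shimbo, M.~Saerens, Developments in the theory of randomized shortest paths with a comparison of graph node distances, Physica~A 393 (2014) 600--616.

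\bibitem{KleinRandic93}
D.J.~Klein, M.~Randi\'c, Resistance distance, J. Math. Chem. 12 (1993) 81--95.

\bibitem{Kozitsky26}
Y.~Kozitsky, The Lee--Yang property of isotropic vector ferromagnets and lattice fields, arXiv:2603.18675.

\bibitem{KozitskyMelnik89}
Y.~Kozitsky, N.~Melnik, Random vectors with the Lee--Yang property, Theor. Math. Phys. 78 (1989) 127--134.

\bibitem{KPV76}
H.~Kunz, C.-E.~Pfister, P.-A.~Vuillermot, Inequalities for some classical spin vector models, J. Phys.~A 9 (1976) 1673--1683.

\bibitem{LeeYang52}
T.D.~Lee, C.N.~Yang, Statistical theory of equations of state and phase transitions.~II. Lattice gas and Ising model, Phys. Rev. 87 (1952) 410--419.

\bibitem{Lees22}
B.~Lees, Griffiths inequalities for the $O(N)$-spin model, arXiv:2205.12928.

\bibitem{LiebSokal81}
E.H.~Lieb, A.D.~Sokal, A general Lee--Yang theorem for one-component and multicomponent ferromagnets, Comm. Math. Phys. 80 (1981) 153--179.

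\bibitem{Muirhead82}
R.J.~Muirhead, Aspects of Multivariate Statistical Theory, Wiley, New York, 1982.

\bibitem{Newman75}
C.M.~Newman, Inequalities for Ising models and field theories which obey the Lee--Yang theorem, Comm. Math. Phys. 41 (1975) 1--9.

\bibitem{Nuij68}
W.~Nuij, A note on hyperbolic polynomials, Math. Scand. 23 (1968) 69--72.

\bibitem{LYa}
Lee--Yang circle theorem for the $O(D)$ model, preprint, arXiv:2612.44175.

\bibitem{LYb}
A multicomponent Lee--Yang theorem, preprint, arXiv:2612.50609.

\end{thebibliography}
\end{document}
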